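# Packing and Discrepancy over TU-signable Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 0/1 matrix is *TU-signable* if it is the support of a totally unimodular matrix. Packing integer programs are well studied for the two main building blocks of this class, where they model multicommodity flow in trees and path-constrained packing on trees. We treat the whole class. First, we give a $(100+UC/2)$-approximation relative to the standard LP relaxation, where $UC$ is the largest number of unit-budget constraints containing one variable. This determines the integrality gap up to an additive constant, and gives a constant factor whenever all budgets are at least 2. Second, we prove that every TU-signable matrix has hereditary discrepancy at most 19. Hence any fractional solution can be rounded without loss in objective value and with additive error at most 19 in each constraint. This yields $(1+O(1/\beta))$-approximations for packing and covering with minimum right-hand side $\beta$, which is the optimal order. We also determine the minor-closed classes of regular matroids over which packing admits a constant-factor approximation for all budgets. All algorithms are deterministic and run in polynomial time.

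## 1 Introduction

We study the packing integer program

$$\max\{w^\top x : Ax\le b,\ x\in\{0,1\}^n\} \tag{1}$$

with $A\in\{0,1\}^{m\times n}$, budgets $b\in\mathbb Z^m_{\ge1}$ and weights $w\in\mathbb Z^n_{\ge0}$. Its *standard LP relaxation* allows $x\in[0,1]^n$, and we denote its value by $\mathrm{OPT}_{LP}$. The relaxation is exact when $A$ is totally unimodular (TU). We ask how much of this survives when the signs of a TU matrix are erased.

**TU-signable matrices.** A 0/1 matrix $A$ is *TU-signable* if some choice of signs for its entries makes it TU. Equivalently, the binary matroid $M[I\ A]$ is regular. By Seymour's theorem [16], these matrices are assembled from two sporadic matrices, from *edge-path-tree* (EPT) matrices, and from transposed EPT matrices. The rows of an EPT matrix are the edges of a tree, and its columns are incidence vectors of paths.

**Packing over TU-signable matrices.** For EPT matrices, (1) is integral multicommodity flow in trees (IMFT). For their transposes, it is Budgeted Path-constrained Packing on Trees (BPPT). Fiorini, Luqué, Pabst and Peis [6] introduced BPPT as a step towards understanding (1) for all TU-signable matrices.

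BPPT contains maximum weight independent set (MWIS), so they measured it by two parameters. The *minimum budget* is $\beta:=\min_i b_i$. The *unit congestion* $UC$ is the largest number of ones that a column has in rows with $b_i=1$. They proved that the integrality gap of BPPT is $2+UC/2$ in terms of $UC$, and $\beta/(\beta-1)$ in terms of $\beta\ge2$. We show that bounds of both forms hold for every TU-signable matrix.

### 1.1 Related Work

**Packing on trees.** Garg, Vazirani and Yannakakis [8] gave a 2-approximation for unweighted IMFT. For general weights, Chekuri, Mydlarz and Shepherd [3] obtained the factor 4, and Harb [10] recently obtained $5/2$. Könemann, Parekh and Pritchard [11] rounded IMFT with additive violation 2. They also showed that the approximability of IMFT and of its covering analogue is $1+\Theta(1/\beta)$. Lemma 6 adapts their counting argument.

For general TU-signable matrices, the only earlier packing guarantees we know are those valid for all 0/1 matrices. An example is $C-1+1/C$, where $C$ is the maximum column sum [15]. This is unbounded even when $UC=0$.

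| Constraint matrix | Any budgets | Large budgets | Additive violation |
|---|---|---|---|
| EPT | $5/2$ [10] | $1+O(1/\beta)$ [11] | 2 [11] |
| Transposed EPT | $2+UC/2$ [6] | $\beta/(\beta-1)$ [6] | 1 [6] |
| **TU-signable (this work)** | $100+UC/2$ | $\beta/(\beta-19)$ | 19 |

*Table 1. Guarantees for (1) relative to the standard LP relaxation.*

**Covering.** Set cover over TU-signable matrices generalizes tree augmentation and multicut in trees. Zlatin [18, Conjecture 5.5.3] conjectured that its integrality gap is at most 2; see also [6]. Our rounding theorem bounds this gap by a constant, but we do not prove the factor 2.

**Discrepancy.** TU matrices have hereditary discrepancy at most 1 [9], and hereditary discrepancy controls rounding errors [13]. A decomposition into simple pieces along separations of bounded rank does not by itself bound the discrepancy. For instance, the three permutations of Newman, Neiman and Nikolov [14] have discrepancy $\Omega(\log n)$, although they are built along a ternary tree whose separations have bounded rank.

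**Techniques.** We use Seymour's theorem in the form given by Dinitz and Kortsarz [4]. We further split cographic pieces along 3-edge cuts, as in [1]. Cutting a tree path at its highest vertex is the basic step in [6]. Ene, Har-Peled and Raichel [5] round geometric packing LPs by ordering the variables according to their expected number of conflicts. Lemma 5 combines their ordering with fractional local ratio [2] and the method of conditional expectations.

### 1.2 Our Results

Our first main result is an LP-relative $(100+UC/2)$-approximation (Theorem 1). By the lower bound in [6], passing from BPPT to all TU-signable matrices changes the integrality gap by at most an additive constant. The proof splits every row into two halves so that conflicts inside halves are sparse, whatever the depth of the decomposition. It follows that, among minor-closed classes, MWIS is the only obstruction to a constant factor (Theorem 2).

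Our second main result is that TU-signable matrices have hereditary discrepancy at most 19 (Theorem 3). This gives an additive rounding theorem (Theorem 4), which applies to any mixture of packing, covering and equality constraints. The main difficulty is that one row can run through arbitrarily many pieces of the decomposition and collect an error in each. We pass at most three *carries* in $\{-1,0,1\}$ across each separation, and use them to make these errors cancel.

We have not optimized the constants.

## 2 Local Structure of TU-signable Matrices

We say that row $i$ *contains* column $j$ if $A_{ij}=1$, and write $P_i$ for the set of these columns. We assume that $A$ has no zero column, since such columns affect no constraint. A path in a rooted tree is *vertical* if one of its ends is an ancestor of the other. The *apex* of a path is its highest vertex.

**Observation 1.** *A TU-signable matrix with an all-one column is TU. Hence no TU-signable matrix contains*

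$$H=\begin{pmatrix}0&1&1&1\\1&0&1&1\\1&1&0&1\end{pmatrix}$$

*or $H^\top$ as a submatrix, up to permutations.*

*Proof.* Take a TU signing, and negate rows to make the all-one column positive. A column with entries of both signs would give a $2\times2$ determinant $\pm2$. So negating columns recovers the unsigned matrix. Finally, the first three columns of $H$ have determinant 2. ∎

The next lemma is the form of Seymour's theorem that we need. It is proved in Appendix A. All vector spaces are over $\mathrm{GF}(2)$.

**Lemma 1.** *Let $A$ be TU-signable. After appending zero rows to $A$, we can compute in polynomial time a tree $\mathcal T$ and sets $E_t\subseteq \mathrm{GF}(2)^m\setminus\{0\}$, one for each node $t$, with the following properties.*

- *(a) Every column $A_j$ and every unit vector $e_i$ lies in some $E_t$.*
- *(b) For each edge $st$, the spans of the vectors on its two sides meet in a subspace $W$ of dimension at most 2, called its interface. Moreover, $W\setminus\{0\}\subseteq E_s\cap E_t$.*
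- *(c) Each node is labeled graphic, cographic or small. Accordingly, $E_t$ represents the cycle matroid of a connected graph, the bond matroid of a connected graph, or a restriction of $R_{10}$.*
- *(d) At a cographic node, the two-dimensional interfaces are distinct, and the nonzero vectors of each are the three edges at a vertex of degree 3.*

Since $R_{10}$ has no triangle, interfaces at small nodes have dimension at most 1.

**Local rows.** Root $\mathcal T$. For each row $i$ and column $j$, fix a *home* node containing $e_i$ or $A_j$, respectively. A row or column is *below* $t$ if its home is $t$ or a descendant of $t$. Write $v=v^{\downarrow t}+v^{\uparrow t}$, where $v^{\downarrow t}$ keeps the coordinates of the rows below $t$ and $v^{\uparrow t}$ keeps the others. Let $W_t$ be the interface between $t$ and its parent, with $W_t=0$ at the root.

Consider the edge above $t$. For any $v$, the vector $v^{\downarrow t}$ is spanned by the lower side and $v^{\uparrow t}$ by the upper side. Hence $v^{\uparrow t}\in W_t$ if $v$ is spanned by the lower side, and $v^{\downarrow t}\in W_t$ if $v$ is spanned by the upper side. Therefore $W_t=U_t\oplus D_t$, where

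$$U_t:=\{v\in W_t: v^{\downarrow t}=0\},\qquad D_t:=\{v\in W_t: v^{\uparrow t}=0\}.$$

For the same reason,

$$\langle E_t\rangle=U_t\ \oplus\bigoplus_{s\text{ child of }t}D_s\ \oplus\bigoplus_{i\text{ with home }t}\langle e_i\rangle. \tag{2}$$

The components of a vector $v$ in (2) are $v^{\uparrow t}$, the vectors $v^{\downarrow s}$, and the vectors $v_ie_i$. We call $t$ *mixed* if $\dim U_t=\dim D_t=1$.

A *local row* at $t$ is a nonzero linear form on $\langle E_t\rangle$ that vanishes on all summands of (2) but one. A *type* at $t$ is a nonzero linear form on $D_t$. We identify the types at a child $s$ of $t$ with the local rows at $t$ that belong to $D_s$. For a row $i$ below $t$, the form $\phi_{i,t}:v\mapsto v_i$ on $\langle E_t\rangle$ is zero or a local row.

**Bundles.** For nonzero $u\in U_t$, let $N(t,u)$ be the set of columns $j$ below $t$ with $A_j^{\uparrow t}=u$. The *bundles* at $t$ are the following disjoint sets, each with an associated vector:

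- the sets $\{j\}$ for columns $j$ with home $t$, with vector $A_j$;
- the sets $N(s,u)$ for children $s$ of $t$, with vector $u$.

For a form $\psi$, let $Q_t(\psi)$ be the union of the bundles at $t$ whose vector $v$ has $\psi(v)=1$.

**Observation 2.**

- *(a) $N(t,u)$ is the union of the bundles at $t$ whose vector has $U_t$-component $u$.*
- *(b) $P_i$ is the disjoint union of the sets $Q_t(\phi_{i,t})$ over all $t$ such that $i$ is below $t$. A column $j\in P_i$ appears at the lowest common ancestor of the homes of $i$ and $j$.*

*Proof.* If $j$ is below a child $s$ of $t$, then $A_j^{\uparrow t}=(A_j^{\uparrow s})^{\uparrow t}$. This gives (a). The $i$-th coordinate of $A_j^{\uparrow s}$ is 0 if $i$ is below $s$, and $A_{ij}$ otherwise. This gives (b). ∎

**Local matrices.** The *local matrix* $L_t$ has a column for each bundle at $t$, and an *extra column* for each nonzero vector of $W_t$. It has a row for each local row $\psi$, with entry $\psi(v)$ in a column whose vector is $v$.

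We add one more row for each mixed child $s$. Such a child has a single type $\psi$ and a single bundle $N(s,u)$, and $\psi(u)=0$. The new row $\psi^+$ is a copy of $\psi$ that also contains $N(s,u)$.

**Lemma 2.** *If $t$ is graphic, then $L_t$ is an EPT matrix. If $t$ is cographic, then $L_t$ is a transposed EPT matrix. In both cases the tree can be computed in polynomial time. If $t$ is small, then $L_t$ is TU-signable and has at most five rows.*

We defer the proof to Appendix A. In particular, every $L_t$ is TU-signable.

## 3 A $(100+\frac{UC}{2})$-approximation Algorithm

This section proves two theorems.

**Theorem 1.** *For every instance of (1) with $A$ TU-signable, a feasible solution of weight at least $\mathrm{OPT}_{LP}/(100+UC/2)$ can be found in deterministic polynomial time.*

**Theorem 2.** *Let $\mathcal M$ be a minor-closed class of regular matroids. Consider (1) with $M[I\ A]\in\mathcal M$ and arbitrary budgets.*

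- *If $M^*(K_q)\notin\mathcal M$ for some $q$, there is a polynomial-time $O(q\sqrt{\log q})$-approximation relative to the standard LP relaxation.*
- *Otherwise the integrality gap is unbounded, and approximation within $n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$.*

### 3.1 Description of the Algorithm

The algorithm computes an optimal LP solution $x^*$ and the decomposition of Section 2. It then splits each set $Q_t(\psi)$ into two *halves* $Q^1_t(\psi)$ and $Q^2_t(\psi)$.

- If $t$ is cographic, root the tree of Lemma 2 and cut the path of $\psi$ at its apex. The halves are the unions of the bundles on the two resulting vertical paths.
- Otherwise, let $Q_t^1(\psi):=Q_t(\psi)$ and $Q^2_t(\psi):=\emptyset$.

The *halves of row $i$* are $P_i^\alpha:=\bigcup_tQ_t^\alpha(\phi_{i,t})$ for $\alpha=1,2$, where zero forms contribute nothing. They partition $P_i$.

Call a pair $\pi$ of distinct columns *close* if it lies in a half of some row. Among these rows, let $i(\pi)$ be one of minimum budget, and put

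$$r(\pi):=\max\{0,\lfloor b_{i(\pi)}/2\rfloor-1\}.$$

Note that $b_{i(\pi)}\le 2r(\pi)+3$. The family $\mathcal Z$ of *conflicts* consists of the following sets, with repetitions allowed:

- (Z1) for each row $i$ with $b_i=1$, all pairs with one column in $P_i^1$ and one in $P_i^2$;
- (Z2) for each close pair $\pi$, all sets $Z$ with $\pi\subseteq Z\subseteq P_{i(\pi)}$ and $|Z|=r(\pi)+2$.

Finally, the algorithm applies Lemma 5 below to $p:=x^*/20$, and returns a set $S$ of columns that contains no conflict.

### 3.2 Analysis

**Lemma 3.** *A set $S$ that contains no conflict is feasible.*

*Proof.* Suppose that $|S\cap P_i|>b_i$. If $S$ meets each half of $P_i$ at most once, then $b_i=1$ and $S$ contains a conflict (Z1). Otherwise, some half meets $S$ in a set $Y$ with $|Y|\ge\max\{2,\lfloor b_i/2\rfloor+1\}$.

Let $\pi\subseteq Y$ be inclusion-minimal such that $|\pi|\ge2$ and every row containing $\pi$ contains $Y$. Suppose that $|\pi|\ge3$. By minimality, for each $j\in\pi$ some row contains $\pi\setminus\{j\}$ but not $Y$, and hence not $j$. Three such rows together with row $i$ give a submatrix $H^\top$, contrary to Observation 1.

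So $\pi$ is a close pair, with $b_{i(\pi)}\le b_i$ and $Y\subseteq P_{i(\pi)}$. Since $|Y|\ge r(\pi)+2$, the set $Y$ contains a conflict (Z2). ∎

The next lemma is the heart of the analysis. It says that close pairs are sparse at every scale.

**Lemma 4.** *Let $x\in[0,1]^n$ and $k\ge1$. There are sets $\Gamma(j)$ of columns with $x(\Gamma(j))\le8k$ and the following property. If $j$ and $j'$ lie in the same half of a row $i$ with $x(P_i)\le k$, then $j'\in\Gamma(j)$ or $j\in\Gamma(j')$.*

*Proof.* Call a set of columns *light* if its $x$-mass is at most $k$. Call a local row $\psi$ at $t$ light if $Q_t(\psi)$ is light.

*Local choices.* For each bundle at $t$ we choose at most two light local rows, or at most five if $t$ is small. We require the following.

> ($\star$) If nonempty bundles $Y,Y'$, possibly equal, lie in the same half of a light local row, then one of them is contained in a row chosen for the other.

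If $t$ is small, choose all light local rows.

If $t$ is cographic, consider the vertical paths that define halves of light local rows. Among those through the edge $Y$, take one that reaches highest, and choose its row. If $Y'$ lies above $Y$ on such a path, or equals $Y$, then the chosen row contains $Y'$.

If $t$ is graphic, root the tree of Lemma 2. On each of the two vertical sides of the path $Y$, choose the highest edge that is a light local row, if there is one. Suppose that $Y$ and $Y'$ share a light local row $e$. Both apices lie above $e$, so we may assume that the apex of $Y'$ is at least as high as that of $Y$. Then $Y'$ contains the part of $Y$ from $e$ up to the apex of $Y$, and hence a chosen edge. This proves ($\star$).

*Boundary sets.* The *boundary sets* of a node $t$ are the sets $N(t,u)$ and, for each type $\psi$ at $t$, the set of columns $j$ not below $t$ with $\psi(A_j^{\downarrow t})=1$. There are at most three of them, and at most one if $\dim W_t\le1$. If row $i$ is below $t$, the columns of $P_i$ that are not below $t$ form a boundary set of $t$ or the empty set.

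*Definition of $\Gamma$.* Let $\tau(j)$ be the highest node at which $j$ lies in a light bundle, and let $Y(j)$ be this bundle. The node exists because $\{j\}$ is light. For $t=\tau(j)$, let $\Gamma(j)$ be the union of

- the sets $Q_t(\psi)$ for the rows $\psi$ chosen for $Y(j)$;
- the light boundary sets of $t$;
- the light boundary sets of $s$, if $j$ is below a child $s$ of $t$.

This is a union of at most $2+3+3$ light sets, or at most $5+1+1$ if $t$ is small. Hence $x(\Gamma(j))\le 8k$.

*Verification.* Let $j,j',i$ be as in the statement. By Observation 2(b), at the lowest common ancestor of the homes of $i$ and $j$, column $j$ lies in a bundle inside $P_i$. That bundle is light, so $i$ is below $\tau(j)$. Likewise, $i$ is below $\tau(j')$. We may therefore assume that $t:=\tau(j)$ equals $\tau(j')$ or is a descendant of it. There are four cases.

1. *$j'$ is not below $t$.* Then $j'$ lies in a boundary set of $t$ that is contained in $P_i$, and hence light.
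2. *$j'$ is below $t$ and $\tau(j')\ne t$.* By repeated use of Observation 2(a), we have $j'\in N(t,u)\subseteq Y(j')$ for some $u$. This boundary set of $t$ is light.
3. *$\tau(j')=t$, and $i$ is below the same child $s$ of $t$ as one of the two columns, say $j$.* If $j'$ is below $s$, then $Y(j')$ is a light boundary set of $s$. If not, $j'$ lies in a boundary set of $s$ contained in $P_i$.
4. *None of the above holds.* By Observation 2(b), the bundles $Y(j)$ and $Y(j')$ lie in the same half of the light local row $\phi_{i,t}$.

In the first three cases $j'\in\Gamma(j)$. In the fourth, ($\star$) applies. ∎

For a set $Z$ of columns, write $p^Z:=\prod_{j\in Z}p_j$. The following lemma is proved in Appendix B.

**Lemma 5.** *Let $p\in[0,1]^n$ be rational, and suppose that every set $X$ of columns satisfies*

$$\sum_{Z\in\mathcal Z,\ Z\subseteq X}|Z|\,p^Z\le\nu\,p(X). \tag{3}$$

*Then a set $S$ that contains no conflict and has $w(S)\ge w^\top p/(1+\nu)$ can be found in deterministic polynomial time.*

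*Proof of Theorem 1.* We verify (3) for $p=x^*/20$ and $\nu=4+UC/40$. The conflicts (Z1) contribute

$$\sum_{i:\,b_i=1}2\,p(P_i^1\cap X)\,p(P_i^2\cap X)\le\sum_{i:\,b_i=1}\frac{p(P_i\cap X)^2}{2}\le\sum_{i:\,b_i=1}\frac{p(P_i\cap X)}{40}\le\frac{UC}{40}\,p(X).$$

For a close pair $\pi\subseteq X$ with $r(\pi)=r$, we have $p(P_{i(\pi)})\le(2r+3)/20$. So its conflicts (Z2) contribute at most

$$p^\pi\,\frac{r+2}{r!}\Big(\frac{2r+3}{20}\Big)^r=2^{-r}f_r\,p^\pi,\qquad\text{where } f_r:=\frac{r+2}{r!}\Big(\frac{2r+3}{10}\Big)^r.$$

The values $f_0,\dots,f_3$ are $2,\ 1.5,\ 0.98,\ 0.6075$. For $r\ge3$,

$$\frac{f_{r+1}}{f_r}=\frac{r+3}{r+2}\cdot\frac{2r+5}{10(r+1)}\Big(1+\frac2{2r+3}\Big)^r\le\frac65\cdot\frac{11}{40}\cdot e<1.$$

Hence $2^{-r}f_r\le2^{1-r}=\sum_{l\ge r}2^{-l}$ for all $r$.

Lemma 4, applied to $x^*$ with $k=2l+3$, gives

$$\sum_{\pi\subseteq X:\ r(\pi)\le l}p^\pi\le\sum_{j\in X}p_j\,p(\Gamma(j))\le\frac{8(2l+3)}{20}\,p(X).$$

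So the conflicts (Z2) contribute at most $\sum_{l\ge0}2^{-l}\,\frac{8(2l+3)}{20}\,p(X)=4\,p(X)$. This proves (3).

By Lemmas 3 and 5, the algorithm returns a feasible set of weight at least

$$\frac{\mathrm{OPT}_{LP}}{20\,(5+UC/40)}=\frac{\mathrm{OPT}_{LP}}{100+UC/2}.\qquad∎$$

### 3.3 Integrality Gap

The BPPT instances of [6] and Theorem 1 place the integrality gap over TU-signable matrices in the interval $[2+UC/2,\ 100+UC/2]$. It remains to determine when the dependence on $UC$ disappears.

*Proof of Theorem 2.* If $\mathcal M$ contains every $M^*(K_q)$, then it contains all cographic matroids, and (1) includes MWIS. Complete graphs give an unbounded gap, and the hardness follows from [19].

Now let $M^*(K_q)\notin\mathcal M$. Raise every unit budget to 2. The new instance has $UC=0$, so Theorem 1 gives a solution $S$ for it with $w(S)\ge\mathrm{OPT}_{LP}/100$.

Let $G$ be the simple graph on $S$ whose edges are the two-element sets $S\cap P_i$ with original budget $b_i=1$. Its edge-vertex incidence matrix $A'$ is a submatrix of $A$, so $M[I\ A']\in\mathcal M$. The dual of this matroid is the cycle matroid of $G$ with a universal vertex added. Hence $G$ has no $K_q$-minor.

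By [12, 17], $G$ is $O(q\sqrt{\log q})$-degenerate, so it can be colored greedily with that many colors. Each color class is feasible for the original budgets, and we return the heaviest. ∎

## 4 A $\frac{\beta}{\beta-19}$-approximation Algorithm

The guarantee in terms of $\beta$ comes from a discrepancy bound. Since submatrices of TU-signable matrices are TU-signable, the bound is hereditary.

**Theorem 3.** *For every TU-signable matrix $A$, a coloring $\chi\in\{-1,1\}^n$ with $\|A\chi\|_\infty\le19$ can be found in deterministic polynomial time.*

**Theorem 4.** *Let $A$ be TU-signable and $x,w\in\mathbb Q^n$. In deterministic polynomial time we can find $z\in\mathbb Z^n$ with*

$$\lfloor x\rfloor\le z\le\lceil x\rceil,\qquad w^\top z\ge w^\top x,\qquad \|A(z-x)\|_\infty\le19.$$

**Corollary 1.** *Let $A$ be TU-signable. For $\beta\ge20$, problem (1) has an LP-relative $\beta/(\beta-19)$-approximation. For $\beta\ge1$, the covering problem $\min\{w^\top x:Ax\ge b,\ x\in\mathbb Z^n_{\ge0}\}$ has an LP-relative $(1+19/\beta)$-approximation.*

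The order $1+\Theta(1/\beta)$ is optimal for both problems unless P = NP, already for EPT matrices [11].

### 4.1 Description of the Algorithm

At each node we use the following lemma, which is proved in Appendix C.

**Lemma 6.** *Let $z$ be a column of $L_t$, and let $X$ be any set of columns of $L_t$. In polynomial time we can color $X$ with $\pm1$ so that every row containing $z$ has sum in $\{-1,0,1\}$. Every other row has sum of absolute value at most 5, or at most 9 if $t$ is small.*

The algorithm processes $\mathcal T$ from the root downwards. It gives each bundle $Y$ a value $\sigma(Y)$, which is 0 if $|Y|$ is even and $\pm1$ if $|Y|$ is odd. The values will be *consistent*: $\sigma(N(t,u))$, which is chosen at the parent of $t$, equals the total value of the bundles at $t$ with $U_t$-component $u$.

The output $\chi_j$ is the value of $\{j\}$ at the home of $j$. By consistency and Observation 2(a), we then have $\chi(Y)=\sigma(Y)$ for every bundle $Y$.

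For a row $\psi$ of $L_t$, let $\sigma(\psi)$ be the total value of the bundles it contains. Call $\psi$ *open* if it contains an extra column from $D_t$, and *closed* otherwise. The entries of an open row on $D_t$ form a type $\bar\psi$ at $t$. The *drift* of a type $\psi$ at a child $s$ of $t$ is

$$g_s(\psi):=\begin{cases}g_t(\bar\psi)+\sigma(\psi)&\text{if $\psi$ is open at }t,\\ 0&\text{otherwise.}\end{cases}$$

**The invariant.** On reaching $t$, the algorithm holds a *carry* $c_d\in\{-1,0,1\}$ for each nonzero $d\in D_t$. The *offset* of a type $\psi$ at $t$ is

$$h_t(\psi):=g_t(\psi)-\sum_{d:\ \psi(d)=1}c_d .$$

We maintain two conditions, both vacuous when $D_t=0$, and in particular at the root.

- (I1) $|h_t(\psi)|\le4-\dim D_t$ for every type $\psi$ at $t$.
- (I2) If $t$ is mixed, with $D_t=\{0,d\}$ and $U_t=\{0,u\}$, then $|c_d+\sigma(N(t,u))|\le1$.

**Processing a node.** Let $X$ be the set of odd bundles at $t$. We color $X$ as follows, and take the colors as the values. Any coloring from Lemma 6 may be negated.

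*Case $\dim D_t=0$.* If $U_t=0$, apply Lemma 6 to $X$ with any $z$. Otherwise, partition $X$ into classes $X_u$, one for each nonzero $u\in U_t$, so that the bundles in $X_u$ have $U_t$-component $u$ or 0. Apply Lemma 6 to each $X_u$, with the extra column $u$ as $z$.

Consider a local row that belongs to $U_t$ and contains $u$. Within $X_u$, it contains exactly the bundles with component $u$. Their sum therefore lies in $\{-1,0,1\}$ and has the parity of $|N(t,u)|$. Negating the class if necessary gives consistency.

*Case $\dim D_t=1$.* Let $D_t=\{0,d\}$. If $t$ is mixed, let $U_t=\{0,u\}$, let $\sigma_0:=\sigma(N(t,u))$, and let $\psi_U$ be the local row belonging to $U_t$. Otherwise let $u:=0$ and $\sigma_0:=0$. We apply Lemma 6 with $z=d+u$.

Every open row contains both $d$ and $d+u$. The row $\psi_U$ contains $d+u$ but not $d$. All other rows contain neither. Consistency means $\sigma(\psi_U)=\sigma_0$, and is needed only if $t$ is mixed.

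- If $c_d=0$, color $X$, and negate if necessary to obtain consistency.
- If $c_d\ne0$ and $\sigma_0=0$, color $X$ together with the extra column $d$, so that $d$ gets color $c_d$.
- If $c_d\ne0$ and $\sigma_0\ne0$, color $X$ together with the extra column $d+u$, so that $d+u$ gets color $c_d$.

In the last two subcases, $\psi_U$ contains an even number of colored columns, so its sum is 0. In the second subcase this gives $\sigma(\psi_U)=0=\sigma_0$. In the third it gives $\sigma(\psi_U)=-c_d$, which equals $\sigma_0$ by (I2).

*Case $\dim D_t=2$.* Here $U_t=0$, so consistency is vacuous. Each open row contains exactly two of the three extra columns. For each bundle $Y$, there is an extra column $d$ that lies in every open row containing $Y$. Otherwise $L_t$ would contain $H$, contrary to Observation 1.

Partition $X$ into three classes $X_d$ accordingly. Apply Lemma 6 to each $X_d$ with $z=d$. If $c_d\ne0$, include the extra column $d$ and arrange that it gets color $c_d$.

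### 4.2 Analysis

**Lemma 7.** *Suppose that (I1) and (I2) hold at $t$. Then every closed row $\psi$ of $L_t$ has $|\sigma(\psi)|\le15$. Every open row $\psi$ satisfies*

$$|g_t(\bar\psi)+\sigma(\psi)-h_t(\bar\psi)|\le\dim D_t,\qquad\text{and hence}\qquad |g_t(\bar\psi)+\sigma(\psi)|\le4. \tag{4}$$

*Proof.* We use Lemma 6 at most three times, and only once at a small node. The only closed row that can contain a colored extra column is $\psi_U$, and $|\sigma(\psi_U)|\le1$. This proves the first claim.

For an open row,

$$g_t(\bar\psi)+\sigma(\psi)-h_t(\bar\psi)=\sigma(\psi)+\sum_{d:\ \bar\psi(d)=1}c_d .$$

If $\dim D_t=1$, this is the sum of a row containing $z$. If $\dim D_t=2$, then $\psi$ meets only the two classes $X_d$ with $\bar\psi(d)=1$. Each of them, together with its carry, contributes $-1$, $0$ or $1$. This proves the first inequality of (4), and (I1) gives the second. ∎

**Lemma 8.** *Suppose that (I1) and (I2) hold at $t$. Then we can choose carries at each child $s$ so that they hold at $s$.*

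*Proof.* Assume that $D_s\neq0$. Let $\rho:D_t\to D_s$ be the map $d\mapsto d^{\downarrow s}$. A type $\psi$ at $s$, viewed as a row of $L_t$, has entry $\psi(\rho(d))$ in the extra column $d$.

*Case 1: $\dim D_s=1$.* Let $\psi$ be the type at $s$ and let $g:=g_s(\psi)$. Let $\sigma_0$ be the value of the bundle $N(s,u)$ if $s$ is mixed, and 0 otherwise.

Both $g$ and $g+\sigma_0$ lie in $[-4,4]$. If $\psi$ is closed at $t$, this holds because $g=0$. If $\psi$ is open, it follows from (4) for $\psi$ and, when $s$ is mixed, for $\psi^+$.

Choose the carry $c:=g/4$ if $|g|=4$, and $c:=0$ otherwise. Then $|g-c|\le3$, which is (I1). If $c\ne0$, then $|g+\sigma_0|\le4$ forces $\sigma_0\ne c$. This gives (I2).

*Case 2: $\dim D_s=2$ and $\rho$ is onto.* Then $\dim D_t=2$, the map $\rho$ is bijective, and all three types at $s$ are open at $t$.

Fix a nonzero $d\in D_t$. The type that vanishes on $\rho(d)$ contains no bundle of $X_d$. The three types sum to zero, so the other two contain the same bundles of $X_d$. Let the carry of $\rho(d)$ be $c_d$ plus the total value of these bundles. By Lemma 6, it lies in $\{-1,0,1\}$.

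For each type $\psi$ at $s$, passing from $\bar\psi$ to $\psi$ adds $\sigma(\psi)$ both to the drift and to the sum of the carries. Thus $h_s(\psi)=h_t(\bar\psi)$, and (I1) is inherited.

*Case 3: $\dim D_s=2$ and $\rho$ is not onto.* If $\rho=0$, all drifts at $s$ vanish, and we take zero carries. Otherwise the image of $\rho$ is $\{0,d^*\}$. The two types $\psi_1,\psi_2$ with value 1 on $d^*$ are open at $t$, and $\bar\psi_1=\bar\psi_2$. The third type is closed and has drift 0.

By (4), the integers $g_s(\psi_1)$ and $g_s(\psi_2)$ lie in $[-4,4]$ and differ by at most 4. So both are within distance 2 of an integer $a\in[-2,2]$. Write $a=c'+c''$ with $c',c''\in\{-1,0,1\}$. Give $d^*$ the carry $c'$, and give the other two nonzero vectors of $D_s$ the carry $c''$. The three offsets are

$$g_s(\psi_1)-a,\qquad g_s(\psi_2)-a,\qquad -2c'',$$

and all lie in $[-2,2]$. ∎

*Proof of Theorem 3.* By Lemma 8, the invariant holds at every node. Fix a row $i$. Let $t_0,t_1,\dots$ be the path from its home to the root, and put $\psi_l:=\phi_{i,t_l}$.

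The form $\psi_0$ is nonzero. If $\psi_l$ is open, then $\psi_{l+1}=\bar\psi_l$. If $\psi_l$ is closed, then all later forms vanish. Let $k$ be the first index with $\psi_k$ closed. It exists because the root has no open rows. By Observation 2(b),

$$\chi(P_i)=\sigma(\psi_k)+\sum_{l<k}\sigma(\psi_l).$$

If $k\ge1$, the definition of the drift shows that the last sum equals $g_{t_0}(\bar\psi_0)+\sigma(\psi_0)$. Lemma 7 now gives $|\chi(P_i)|\le15+4=19$. ∎

*Proof of Theorem 4.* We use the rounding of Lovász, Spencer and Vesztergombi [13]. Let $\Delta$ be a common denominator of $x$, and let $k$ be least with $n2^{-k}<1/\Delta$. Round each $x_j$ to a multiple of $2^{-k}$, upwards if $w_j\ge0$ and downwards otherwise.

For $l=k,\dots,1$, consider the columns whose current value is an odd multiple of $2^{-l}$. Color them by Theorem 3, negate the coloring $\chi$ if $w^\top\chi<0$, and add $2^{-l}\chi$ to their values.

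The result $z$ is integral and lies between $\lfloor x\rfloor$ and $\lceil x\rceil$. No step decreases the objective. Each entry of $A(z-x)$ is a multiple of $1/\Delta$ with absolute value less than $19+1/\Delta$, and hence at most 19. ∎

*Proof of Corollary 1.* Let $x^*$ be an optimal LP solution. For packing, apply Theorem 4 to $x=(1-19/\beta)x^*$, which satisfies $Ax\le b-19\cdot\mathbf 1$. For covering, apply it with objective $-w$ to $x=(1+19/\beta)x^*$, which satisfies $Ax\ge b+19\cdot\mathbf 1$. ∎

## A Missing Proofs for the Local Structure

A *cycle* of a binary matroid is a disjoint union of circuits. We use the following known result; see also [7, Section 3].

**Proposition 1 (Seymour [16]; Dinitz and Kortsarz [4]).** *Given a binary representation of a regular matroid $M$, one can compute in polynomial time a tree and a matroid $M_t$ for each node $t$ such that:*

- *Each $M_t$ is graphic, cographic, or obtained from $R_{10}$ by deleting elements and adding parallel elements.*
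- *Nonadjacent nodes share no element. Adjacent nodes share nothing, or one element that is a loop in neither, or three elements that form a circuit in both.*
- *$M$ is the sum of the $M_t$. That is, its elements are the unshared elements, and its cycles are the symmetric differences of cycles of the $M_t$ that contain no shared element.*

*Graphs representing the graphic and cographic matroids can also be computed in polynomial time.*

### A.1 Proof of Lemma 1

Apply Proposition 1 to $M=M[I\ A]$, and let $\hat E$ be the union of the ground sets. Let $V$ be the quotient of $\mathrm{GF}(2)^{\hat E}$ by the sum of all the cycle spaces. The images in $V$ of the unshared elements represent $M$.

Consider a sum of cycles from one side of an edge $st$, and suppose that it is supported on the elements shared by $s$ and $t$. By induction from the leaves, it is a cycle of the end of $st$ on that side. It is therefore empty or the shared triangle, and so it is a cycle of both ends. Consequently, the images of the elements of $M_t$ represent $M_t$. Let $E_t$ be the set of their nonzero images. This gives (c).

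Next, suppose that a vector of $V$ has representatives $y_1,y_2$ supported on the two sides of an edge. Then $y_1+y_2=z_1+z_2$, where $z_1$ and $z_2$ are sums of cycles from the respective sides. So it also has the representative $y_1+z_1=y_2+z_2$, which is supported on the shared elements. This gives (b).

Extend the images of the columns of $I$ to a basis of $V$, using vectors from the sets $E_t$, and take coordinates in this basis. This appends zero rows to $A$ and gives (a).

For (d), we repeatedly replace a node $t$ by two adjacent nodes with sets $E'$ and $E''$, where $E'\cup E''=E_t$. Each old neighbor is attached to a new node that contains the nonzero vectors of its interface. The old interfaces do not change. The new interface is $\langle E'\rangle\cap\langle E''\rangle$, because in any linear relation the part coming from an old branch lies in the interface of that branch.

Let $t$ be cographic with graph $G$, and let $W$ be a two-dimensional interface at $t$. Then $W\setminus\{0\}$ is a bond of $G$. Suppose that both sides of the bond contain an edge. Let $E'$ consist of the bond and the edges on one side, and let $E''$ consist of the bond and the edges on the other side.

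These sets represent the bond matroids of the two graphs obtained from $G$ by contracting a side. Their spans meet in $W$, since contracting the bond in $M^*(G)$ leaves the direct sum of the two sides.

Every interface at $t$ fits into one of the new nodes. Otherwise it would contain vectors $v'\in E'\setminus W$ and $v''\in E''\setminus W$. Their sum lies in $E_t$, say in $E'$, and then $v''\in\langle E'\rangle\cap\langle E''\rangle=W$, a contradiction.

We have $(|E'|-3)+(|E''|-3)=|E_t|-3$ with both terms positive, so only polynomially many splits occur. At the end, each such bond has a side without edges. The sides of a bond are connected, so this side is a single vertex of degree 3.

Finally, suppose that several edges at a cographic node $t$ have the same two-dimensional interface $W$. Reattach them to a new graphic node with set $W\setminus\{0\}$, adjacent to $t$. This gives (d). ∎

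### A.2 Proof of Lemma 2

Choose a basis of each summand in (2), and let $K\subseteq E_t$ be their union. The local rows are the coordinate forms with respect to $K$, together with the sum of the two coordinate forms of each two-dimensional summand. The vector of every column of $L_t$ lies in $E_t$.

*Small nodes.* There are no two-dimensional summands and no mixed children. So $L_t$ arises from a standard representation of a regular matroid of rank at most 5 by deleting and repeating columns.

*Graphic nodes.* The set $K$ is a spanning tree. The coordinates of a vector $v\in E_t$ describe the tree path between the ends of $v$. Represent each column by this path.

A two-dimensional summand is a triangle with two tree edges $pq$ and $qr$. Replace them by a new vertex $o$ and the edges $op$, $oq$, $or$, keeping the ends of all paths. A path now uses $op$ exactly when it used $pq$, and $or$ exactly when it used $qr$. It uses $oq$ when it used exactly one of the two. This realizes all three local rows of the summand.

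For a mixed child $s$, let $D_s=\{0,d\}$ and $U_s=\{0,u\}$. The edge $d=pq$ is a tree edge and represents the type $\psi$ at $s$. Since $d,u,d+u$ form a triangle, $u$ has an end in $\{p,q\}$, say $q$. Its path avoids $pq$, because $\psi(u)=0$. Subdivide $pq$ by a new vertex $o$, and extend the path of the bundle $N(s,u)$ from $q$ to $o$. Then $po$ realizes $\psi$ and $oq$ realizes $\psi^+$.

These operations involve disjoint sets of tree edges, so they can all be performed.

*Cographic nodes.* Now $E_t\setminus K$ is a spanning tree of the graph. The coordinate form of $k\in K$ is the incidence vector of the fundamental cycle of $k$.

Subdivide each edge $v$ into one edge for every column of $L_t$ with vector $v$, plus one *spare* edge. By Lemma 1(d), each two-dimensional interface has its own vertex $o$ of degree 3. We order the new edges subject to two rules.

- If the interface is a summand of (2) with basis $k,k'$, place the spare edges of $k$ and $k'$ next to $o$.
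- If it is the interface of a mixed child $s$, with $d$ and $u$ as above, place the spare edge of $d$ and the edge of the bundle $N(s,u)$ next to $o$.

Each new edge is subject to at most one rule, and so is each end of an old edge. Hence the rules are compatible.

Delete the spare edges of the elements of $K$. What remains is a tree, in which every fundamental cycle has become a path.

Under the first rule, the paths of $k$ and $k'$ both end at $o$. Their symmetric difference is therefore a path, and it realizes the third local row of the summand. Under the second rule, the path of $d$ ends at $o$ and avoids the edge of $N(s,u)$. Adding this edge gives a path that realizes $\psi^+$. Contracting the remaining spare edges completes the representation. ∎

## B Missing Proof for the $(100+UC/2)$-approximation

*Proof of Lemma 5.* Discard the columns with $p_j=0$ and the conflicts containing them. By averaging in (3), every nonempty set $X$ contains a column $j$ with $\sum_{Z:\ j\in Z\subseteq X}p^{Z\setminus\{j\}}\le\nu$. Repeatedly place such a column last. This numbers the columns so that

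$$\sum_{Z:\ \max Z=j}p^{Z\setminus\{j\}}\le\nu\qquad\text{for all }j.$$

For $j=n,\dots,1$, define the residual weight

$$y_j:=\max\Big\{0,\ w_j-\sum_{Z:\ \min Z=j}p^{Z\setminus\{j\}}\,y_{\max Z}\Big\}.$$

Then

$$w^\top p\le y^\top p+\sum_Zp^Zy_{\max Z}\le(1+\nu)\,y^\top p.$$

It therefore suffices to find a conflict-free set $S$ with $w(S)\ge y^\top p$.

Start with $S=\emptyset$ and decide on the columns in the order $1,\dots,n$. After step $j$, call a conflict $Z$ *pending* if $\min Z\le j<\max Z$ and $Z\cap[j]\subseteq S$. Put

$$\Phi_j:=w(S)+\sum_{l>j}p_ly_l-\sum_{Z\text{ pending}}p^{Z\setminus[j]}\,y_{\max Z}.$$

Then $\Phi_0=y^\top p$ and $\Phi_n=w(S)$. We show how to keep $\Phi$ from decreasing.

Consider step $j$. Let $a$ be the sum of $p^{Z\setminus[j]}y_{\max Z}$ over the conflicts that are pending after step $j-1$ and have $j\in Z$ and $j<\max Z$. These conflicts contribute $-p_ja$ to $\Phi_{j-1}$.

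Call $j$ *blocked* if $S\cup\{j\}$ contains a conflict. Such a conflict is pending and has maximum $j$, so it contributes $-p_jy_j$ to $\Phi_{j-1}$.

- If $j$ is blocked, reject it. The potential increases by at least $p_ja\ge0$.
- If $j$ is not blocked and $y_j\le a$, reject it. The potential increases by $p_j(a-y_j)\ge0$.
- Otherwise, accept $j$. The conflicts with minimum $j$ become pending. Since $y_j>0$, their terms together with $w_j$ add exactly $y_j$. So the potential increases by $y_j-p_jy_j+p_ja-a=(1-p_j)(y_j-a)\ge0$.

Thus $S$ contains no conflict and $w(S)\ge y^\top p$.

It remains to check the running time. There are polynomially many conflicts (Z1). For (Z2), group the terms of each required sum by $\pi$, $\min Z$ and $\max Z$. Within a group, some columns are prescribed, and a fixed number of others are chosen freely from a known set. Each chosen column $l$ contributes a known factor, either $p_l$ or 1.

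The sum over a group is thus a multiple of an elementary symmetric polynomial, which dynamic programming evaluates in polynomial time. The recursion for $y$ has $n$ steps, and its coefficients have a common denominator of polynomial bit length. So all numbers have polynomial size. ∎

## C Missing Proof for the $\frac{\beta}{\beta-19}$-approximation

*Proof of Lemma 6.* First let $t$ be cographic, so that the columns are the edges of a tree. Contract all edges outside $X\cup\{z\}$. Removing $z$ leaves two trees, which we root at the ends of $z$. Color the edges of each tree alternately by depth.

If $z\in X$, color it $+1$ and start both trees with $-1$. If $z\notin X$, start one tree with $+1$ and the other with $-1$. The colors then alternate along every path through $z$. Every other path consists of at most two vertical paths, so its sum has absolute value at most 2.

For the remaining cases, consider the system

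$$y\in[0,1]^X,\qquad \lfloor|P\cap X|/2\rfloor\le y(P\cap X)\le\lceil|P\cap X|/2\rceil\quad\text{for each row }P\text{ of }L_t.$$

It is satisfied by $y\equiv\frac12$. We repeatedly compute a vertex, fix its integral coordinates, and drop rows that do not contain $z$. Once $y$ is integral, we output $2y-\mathbf 1$.

Rows that are never dropped have sum in $\{-1,0,1\}$. Suppose that a row is dropped when it has $f\ge1$ fractional coordinates. Its $y$-value then changes by less than $f$, so it ends within $f-1$ of its integer bounds. Its sum in the coloring therefore has absolute value at most $2f-1$.

If $t$ is small, a vertex has at most five fractional coordinates. Drop all rows that do not contain $z$. By Observation 1, the remaining system is TU, so the next vertex is integral. This gives the bound 9.

Now let $t$ be graphic. It suffices to show that, whenever the set $F$ of fractional coordinates of a vertex is nonempty, some remaining row avoids $z$ and contains at most three columns of $F$. Suppose not.

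Choose $|F|$ tight rows that are linearly independent on $F$, and contract all other tree edges. We obtain a tree with $|F|$ edges, carrying $|F|$ paths. Let it have $\ell$ leaves and $n_2$ vertices of degree 2. At most $\ell-2$ vertices have larger degree, so

$$2|F|\le4\ell+2n_2-6.$$

We now count the ends of the paths in $F$. On every edge, the fractional values have an integral sum, so every edge lies on at least two paths. By assumption, an edge whose row avoids $z$ lies on at least four. The rows containing $z$ form a path, so they are incident to at most two leaves. Hence at least $4\ell-4$ path ends lie at leaves.

At a vertex of degree 2, the two rows differ on $F$, and the difference of their sums is an integer. So they differ in at least two paths, and these paths end at the vertex. Altogether $2|F|\ge4\ell+2n_2-4$, a contradiction. We can therefore always drop a row with $f\le3$, which gives the bound 5. ∎
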